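\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=1pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{A short proof of the classification of $m$-direct-sum morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

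\begin{document}
\maketitle

\begin{abstract}
Let $\dim V=mk$ with $m\ge2$. A morphism from a projective variety of positive
dimension to $\Gr(k,V)$ is $m$-direct-sum if the subspaces attached to any $m$
distinct points span $V$. Li, Li and Russo proved that the source is $\PP^1$,
and classified these morphisms when the drill is one or $k\le2$. We give a short,
self-contained proof of their theorem. A logarithmic derivative produces the
isomorphism with $\PP^1$. One formula for a vanishing sequence settles drill one.
The rank-two case is decided by comparing the rank $e+1$ of the kernel $(s-t)^e$
with the rank $6$ of the Klein quadric. The last argument also bounds the diagonal
exponent by $\binom{2k}{k}-1$, independently of $m$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Varieties are integral and defined over $\CC$ throughout. Among the projective
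curves in $\PP^{m-1}$, the rational normal curve is the only one on which any $m$
distinct points are linearly independent. Li, Li and Russo \cite{LLR} asked what
happens when points are replaced by linear subspaces. Fix $m\ge2$, $k\ge1$ and a
vector space $V$ of dimension $mk$. Let $X$ be a projective variety of positive
dimension, possibly singular. A morphism $f:X\to\Gr(k,V)$, $x\mapsto U_x$, is
\emph{$m$-direct-sum} if
\[
 V=U_{x_1}\oplus\cdots\oplus U_{x_m}
 \qquad\text{whenever $x_1,\dots,x_m\in X$ are pairwise distinct.}
\]
These are the $m$-regular maps of Jelisiejew and Keneshlou \cite{JK} with projective
source and smallest possible target. They occur in Day's question on scrolls in
$\PP^3$ with pairwise skew rulings \cite{Day}, and in the study of curves with empty
Terracini locus by Ballico and Chiantini \cite{BC}.

There are two basic examples with $X=\PP^1$, each considered up to $\GL(V)$.
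The \emph{split curve} is
\[
 U_t=(1,t,\dots,t^{m-1})\otimes\CC^k\subset\CC^m\otimes\CC^k,
\]
the direct sum of $k$ rational normal curves of degree $m-1$. The \emph{Hermite
curve} is
\[
 U_t=\Span\{v(t),v'(t),\dots,v^{(k-1)}(t)\},\qquad v(t)=(1,t,\dots,t^{mk-1}),
\]
the $(k-1)$-st osculating curve of the rational normal curve of degree $mk-1$.
They are $m$-direct-sum because a nonzero binary form of degree $m-1$ cannot have
$m$ distinct zeros, and one of degree $mk-1$ cannot have $m$ distinct zeros of
order at least $k$.

Two invariants enter the classification. The \emph{drill} $d(f)$ of a curve is the
generic rank of the map $U_t\to V/U_t$ given by differentiating sections. This map
is, up to sign, the transpose of the map $\partial$ that defines the drill in
\cite[Section~2.1]{LLR}, following Perkinson \cite{Per}. The \emph{diagonal
exponent} $e$ is the order to which the determinant of
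$U_{x_1}\oplus\dots\oplus U_{x_m}\to V$ vanishes when two of the points collide.

The proof in \cite{LLR} is the only one we know of. It treats the source through
the normalization, the Jacobian and the linear normality of the Pl\"ucker curve.
It treats drill one by a Taylor expansion in which all $m$ points collide. In rank
two, it rests on a transversality lemma for first osculating spaces, proved by a
local analysis of triple collisions followed by an inductive choice of projection
centres. None of these steps is needed below, where only two points ever move.

Several ingredients come from earlier work. The determinant, the exponent $e$,
Lemma~\ref{lem:split}, and the use of projections from fibres and of orders of
Wronskians are all in \cite{LLR}. Step~1 of Theorem~\ref{thm:drill} is the simplest
case of Perkinson's normal form \cite{Per}. After projection to $\Gr(k,2k)$, the
exponent is the \emph{weight} of Agrachev and Zelenko \cite{AZ}. Step~2 of that
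theorem parallels their description of rank-one curves of constant weight in a
Lagrangian Grassmannian; see \cite[Section~2]{Zel}. Logarithmic derivatives of a
two-point determinant appear in \cite{AZ} too, and our use of one imitates the
classical construction of Cauchy kernels from the prime form \cite{Fay}. As far as
we know, its application to the source and the argument of
Section~\ref{sec:klein} are new. We prove everything that we use from these papers.

Section~\ref{sec:source} identifies the source, Section~\ref{sec:drill} treats
drill one, and Section~\ref{sec:klein} treats rank at most two. Together they prove
the classification theorem \cite[Theorems~1.6, A(1) and~B]{LLR}.

\begin{theoremA}
Let $f:X\to\Gr(k,V)$ be an $m$-direct-sum morphism.
\begin{enumerate}
\item The variety $X$ is isomorphic to $\PP^1$.
\item If $d(f)=1$, then $f$ is the Hermite curve and $e=k^2$.
\item If $k=1$, then $f$ is the rational normal curve of degree $m-1$. If $k=2$,
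then $f$ is exactly one of the split curve, for which $e=2$, and the Hermite curve,
for which $e=4$.
\end{enumerate}
\end{theoremA}

Section~\ref{sec:exponent} is not needed for Theorem~A. It derives the other parts
of \cite[Theorem~A]{LLR} from the same formulas, and the geometric form
\cite[Theorem~C]{LLR} of the rank-two classification. We do not revisit the
applications in \cite[Theorems~D--F]{LLR}. In the next statement only the bound
$\binom{2k}{k}-1$ is new. Write $S\subset V\otimes\OO_X$ for the subbundle with
fibres $U_x$, and put $E=S^\vee$.

\begin{theoremB}
Let $f:\PP^1\to\Gr(k,V)$ be an $m$-direct-sum curve of exponent $e$.
\begin{enumerate}
\item One has $e\equiv k\pmod2$ and
$k\le e\le\binom{2k}{k}-1\le\bigl\lfloor\bigl(\binom{mk}{k}-1\bigr)/(m-1)\bigr\rfloor$.
\item The Pl\"ucker image of $f$ is a rational normal curve of degree $e(m-1)$ in
its span.
\item The union $X_f=\bigcup_t\PP(U_t)\subset\PP(V)$ is a nondegenerate variety of
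dimension $k$ and degree $e(m-1)$, and $\nu:\PP(S)\to X_f$ is its normalization.
\item On $\operatorname{Hilb}^m(\PP^1)$, let $\epsilon:V^\vee\otimes\OO\to E^{[m]}$
be the bundle map whose fibre at $D$ is the restriction $V^\vee\to H^0(E|_D)$. Then
$\divisor(\det\epsilon)=\frac{e-k}{2}\Delta_m$, where $\Delta_m$ is the
discriminant hypersurface.
\item The equality $e=k$ holds if and only if $f$ is the split curve, and if and
only if $\epsilon$ is invertible at some nonreduced $D$.
\end{enumerate}
\end{theoremB}

\section{Cauchy kernels and the source}\label{sec:source}

Let $f:X\to\Gr(k,V)$ be $m$-direct-sum. Since $X$ is infinite, the fibres over at
most $m$ distinct points are always independent. A volume form on $V$ turns the
determinant of $U_{x_1}\oplus\dots\oplus U_{x_m}\to V$ into a section $\delta$ of
$(\det E)^{\boxtimes m}$ on $X^m$. It vanishes exactly where two points coincide,
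and exchanging two points multiplies it by $(-1)^k$.

\begin{theorem}\label{thm:source}
The variety $X$ is isomorphic to $\PP^1$.
\end{theorem}

\begin{proof}
For distinct $x_2,\dots,x_m$, the zero set of the section
$\delta(\,\cdot\,,x_2,\dots,x_m)$ of $\det E$ is the nonempty finite set
$\{x_2,\dots,x_m\}$. So $X$ is a curve, by Krull's principal ideal theorem. Let
$X_0$ be its smooth locus. By symmetry there is an integer $e\ge1$, the diagonal
exponent, such that
\begin{equation}\label{eq:div}
 \divisor(\delta)=e\sum_{i<j}\{x_i=x_j\}\qquad\text{on }X_0^m .
\end{equation}

Fix distinct points $p,x_3,\dots,x_m\in X_0$. Choose a coordinate $y$ near $p$, and
trivialize $\det E$ near these points. Then
$s_y=\delta(\,\cdot\,,y,x_3,\dots,x_m)$ is a holomorphic family in
$H^0(X,\det E)$, and
\[
 g=\left.\frac{\partial_y s_y}{s_y}\right|_{y=p}
\]
is a rational function on $X$. It is regular wherever $s_p\ne0$, that is, outside
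$\{p,x_3,\dots,x_m\}$; this includes all singular points. By \eqref{eq:div}, for
$x$ near $x_i$ we have $s_y(x)=(x-x_i)^e\cdot\text{unit}$, so $g$ is regular at
$x_i$. For $x$ near $p$ we have $s_y(x)=(x-y)^e\cdot\text{unit}$, so $g$ has a
simple pole at $p$. Thus $g:X\to\PP^1$ is a finite morphism of degree one. As
$\PP^1$ is normal, it is an isomorphism.
\end{proof}

From now on $X=\PP^1$. Restricting \eqref{eq:div} to a slice gives
\begin{equation}\label{eq:deg}
 \deg E=e(m-1).
\end{equation}
Choose any affine coordinate $t$ and a polynomial frame $u_1,\dots,u_k$ of $S$ over
$\Aff^1$. Put $P=u_1\wedge\dots\wedge u_k$, a polynomial without zeros taking values
in $\bigwedge^kV$. After rescaling the volume form, \eqref{eq:div} reads
\begin{equation}\label{eq:m}
 P(t_1)\wedge\dots\wedge P(t_m)=\prod_{i<j}(t_i-t_j)^e .
\end{equation}
Exchanging two variables shows that $e\equiv k\pmod 2$.

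For a set $Q\subset\Aff^1$ of $m-2$ points, put
\[
 V_Q=V\Big/\bigoplus_{a\in Q}U_a,\qquad q(t)=\prod_{a\in Q}(t-a),
\]
and let $P_Q$ be the image of $P$ in $\bigwedge^kV_Q$. Then $\dim V_Q=2k$, and for a
suitable volume form on $V_Q$, formula \eqref{eq:m} becomes
\begin{equation}\label{eq:two}
 P_Q(s)\wedge P_Q(t)=(s-t)^e\,q(s)^e\,q(t)^e .
\end{equation}

\begin{lemma}\label{lem:split}
One has $e\ge k$, with equality if and only if $f$ is the split curve.
\end{lemma}

\begin{proof}
Write $E=\bigoplus_{i=1}^k\OO(a_i)$, and let $D$ be a reduced divisor of degree $m$.
The composite $V^\vee\to H^0(E)\to H^0(E|_D)$ is bijective. So each $H^0(\OO(a_i))$
surjects onto $\CC^m$, whence $a_i\ge m-1$. Now \eqref{eq:deg} gives $e\ge k$, with
equality exactly when $E=\OO(m-1)^{\oplus k}$. This is the bundle of the split
curve. Conversely, for this bundle $V^\vee=H^0(E)$ by dimension, so $f$ is the
split curve.
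\end{proof}

\section{Vanishing sequences and curves of drill one}\label{sec:drill}

We use a standard fact about Wronskians. If $r$ holomorphic functions vanish at $p$
to distinct orders $n_1,\dots,n_r$, then their Wronskian has order
\begin{equation}\label{eq:wr}
 n_1+\dots+n_r-\tbinom r2
\end{equation}
at $p$, because the coefficient in that degree is a nonzero multiple of the
Vandermonde determinant $\prod_{i<j}(n_j-n_i)$. Every finite-dimensional space of
germs has a basis with distinct orders, so linearly independent functions have
nonzero Wronskian.

\begin{theorem}\label{thm:drill}
If $d(f)=1$, then $e=k^2$ and $f$ is the Hermite curve.
\end{theorem}

\begin{proof}
\emph{Step 1: $f$ is generically an osculating curve.}
Let $K=\CC(t)$, let $\Sigma\subset V\otimes K$ be the $K$-span of $u_1,\dots,u_k$,
and let $\Sigma_j$ be the $K$-subspace of all $u$ with
$u,u',\dots,u^{(j)}\in\Sigma$. The hypothesis says that $\dim\Sigma/\Sigma_1=1$. By
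the Leibniz rule, $u\mapsto u^{(j)}$ is a $K$-linear map
$\Sigma_j\to\Sigma/\Sigma_1$, and its kernel is $\Sigma_{j+1}$. Hence
$\Sigma_{k-1}$ contains some $v\ne0$, which we scale to be a polynomial without
zeros.

Let $V_0\subset V$ be the span of the values of $v$, and let $r=\dim V_0$. By the
Wronskian criterion, $v,\dots,v^{(r-1)}$ is a $K$-basis of $V_0\otimes K$. If
$r\le k$, then $V_0$ lies in every $U_t$, which is impossible. So $r>k$, the vectors
$v,\dots,v^{(k-1)}$ form a basis of $\Sigma$, and
\[
 v\wedge v'\wedge\dots\wedge v^{(k-1)}=hP
\]
for a nonzero polynomial $h$. Let $c:\PP^1\to\PP(V)$ be the morphism defined by $v$.
It is nondegenerate, because $V_0$ contains the general $U_t$.

\emph{Step 2: $e=k^2$ and $h$ has no zeros.}
Take $Q$ as above and $p\in\Aff^1\setminus Q$. The image of $v$ in $V_Q$ has linearly
independent coordinates. Choose a basis $\varepsilon_0,\dots,\varepsilon_{2k-1}$ of
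$V_Q$ in which these coordinates have orders $b_0<\dots<b_{2k-1}$ at $p$. Here
$b_0=0$, since $0\ne v(p)\in U_p$ and $U_p$ injects into $V_Q$.

By \eqref{eq:wr}, the Pl\"ucker coordinate of $hP_Q$ with index set $I$ has order
$\sum_{i\in I}b_i-\binom k2$ at $p$. The minimum is attained only by
$I=\{0,\dots,k-1\}$. As $P_Q(p)\neq0$, it follows that
\[
 \ord_ph=\sum_{j=0}^{k-1}(b_j-j)
 \qquad\text{and}\qquad
 P_Q(p)\in\CC^*\,\varepsilon_0\wedge\dots\wedge\varepsilon_{k-1}.
\]
So $P_Q(p)\wedge P_Q(t)$ is a nonzero multiple of the coordinate of $P_Q(t)$ with
index set $\{k,\dots,2k-1\}$. Comparing its order at $p$ with \eqref{eq:two} gives
\begin{equation}\label{eq:weight}
 e=\sum_{j=0}^{k-1}(b_{k+j}-b_j).
\end{equation}
At a general $p$ the Wronskian of all $2k$ coordinates does not vanish, so $b_j=j$
for all $j$, and $e=k^2$. At an arbitrary $p$ each summand of \eqref{eq:weight} is at
least $k$, hence equal to $k$. In particular $b_k=k$. Therefore $b_j=j$ for $j\le k$,
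and $h(p)\neq0$.

\emph{Step 3: the degree of $c$.}
The affine coordinate and the set $Q$ were arbitrary, so Step~2 applies at every
point of $\PP^1$. Thus $f$ is the $(k-1)$-st osculating curve of $c$ everywhere. Put
$n=\deg c^*\OO(1)$. The local expressions $v\wedge\dots\wedge v^{(k-1)}$ glue to a
nowhere vanishing section of
$\det S\otimes\OO(kn)\otimes(\Omega^1_{\PP^1})^{\otimes\binom k2}$. By
\eqref{eq:deg},
\[
 -k^2(m-1)+kn-k(k-1)=0,
\]
so $n=mk-1$. A nondegenerate morphism $\PP^1\to\PP^{mk-1}$ of degree $mk-1$ is given
by the complete linear system, so $c$ is the rational normal curve.
\end{proof}

\section{The Klein form and rank-two classification}\label{sec:klein}

The wedge product is a nondegenerate bilinear form on $\bigwedge^kV_Q$. For $k=2$ it
is the form of the Klein quadric. Put $R=P_Q/q^e$, so that \eqref{eq:two} reads
\[
 R(s)\wedge R(t)=(s-t)^e,
\]
and let $T\subset\bigwedge^kV_Q$ be the span of the vectors $R(t)$ with
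$t\in\Aff^1\setminus Q$.

\begin{lemma}\label{lem:rank}
The restriction of the wedge form to $T$ has rank $e+1$. In particular,
$e+1\le\binom{2k}{k}$.
\end{lemma}

\begin{proof}
In a basis of $T$ with Gram matrix $G$, the coordinates $r_i$ of $R$ are linearly
independent rational functions, and
\[
 \sum_{i,j}G_{ij}\,r_i(s)\,r_j(t)=\sum_{i=0}^e\binom ei s^i(-t)^{e-i}.
\]
As a tensor in $\CC(s)\otimes_\CC\CC(t)$, the left side has the rank of $G$ and the
right side has rank $e+1$.
\end{proof}

\begin{theorem}\label{thm:two}
If $k=1$, then $f$ is the split curve. If $k=2$, then either $e=2$ and $f$ is the
split curve, or $e=4$ and $f$ is the Hermite curve.
\end{theorem}

\begin{proof}
If $k=1$, then $e=1$ by Lemma~\ref{lem:rank}. If $k=2$, then $e$ is even and at most
$5$. Lemma~\ref{lem:split} deals with $e=k$, so assume that $k=2$ and $e=4$. By
Theorem~\ref{thm:drill}, it suffices to prove that $d(f)=1$.

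The wedge form has rank $5$ on $T$ and rank $6$ on the six-dimensional space
$\bigwedge^2V_Q$. Hence $\dim T=5$ and the form is nondegenerate on $T$. The
functionals $R(s)\wedge(\,\cdot\,)$ therefore span $T^\vee$. Each of them sends
$R(t)$ to a polynomial, namely $(s-t)^4$, so $R$ is itself a polynomial. In other
words,
\begin{equation}\label{eq:divides}
 q^4\text{ divides }P_Q\qquad\text{for every }Q.
\end{equation}

Fix $p\in\Aff^1$, and let a bar denote reduction modulo $U_p$. We claim that
$(t-p)^4$ divides $\bar u_1(t)\wedge\bar u_2(t)$. For $m=2$ this is \eqref{eq:m}. For
$m\ge3$, choose distinct $x_2,\dots,x_m\in\Aff^1\setminus\{p\}$ and a basis adapted
to the decomposition
\[
 V/U_p\simeq U_{x_2}\oplus\dots\oplus U_{x_m}.
\]
A Pl\"ucker coordinate of $\bar u_1\wedge\bar u_2$ involves only two basis vectors,
and these lie in $U_{x_i}\oplus U_{x_j}$ for some $i\ne j$. So it is a coordinate of
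$P_Q$ for $Q=\{p\}\cup\{x_l:l\neq i,j\}$, and the claim follows from
\eqref{eq:divides}.

On the other hand, $\bar u_1(p)=\bar u_2(p)=0$, so
\[
 \bar u_1(t)\wedge\bar u_2(t)
 =(t-p)^2\,\bar u_1'(p)\wedge\bar u_2'(p)+O\bigl((t-p)^3\bigr).
\]
Thus $\bar u_1'(p)\wedge\bar u_2'(p)=0$ for every $p$, that is, $d(f)\le1$. Since $f$
is not constant, $d(f)=1$.
\end{proof}

The two rank-two curves have drills $2$ and $1$, so they are inequivalent.
Theorems~\ref{thm:source}, \ref{thm:drill} and~\ref{thm:two} now prove Theorem~A.

\section{The diagonal exponent and ruled surfaces}\label{sec:exponent}

\begin{proof}[Proof of Theorem B]
(1) The parity and the first two inequalities follow from \eqref{eq:m} and
Lemmas~\ref{lem:split} and~\ref{lem:rank}. The last inequality holds because
$\binom{mk}{k}$ is a convex function of $m\ge1$ with value $1$ at $m=1$.

(2) The coordinates of $P$ span a subspace of $H^0(\det E)=\CC[t]_{\le e(m-1)}$. By
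\eqref{eq:m} it contains $\prod_{i=2}^m(t-t_i)^e$ for all distinct $t_2,\dots,t_m$.
Being closed, it contains $(t-a)^{e(m-1)}$ for every $a$. These powers span
$\CC[t]_{\le e(m-1)}$, so the Pl\"ucker map is given by the complete linear system.

(3) We argue as in \cite[Proposition~3.11]{LLR}. The morphism $\nu$ is proper and
injective, hence finite and birational onto $X_f$. Its source is smooth of dimension
$k$, so it is the normalization, and
$\deg X_f=c_1(\OO_{\PP(S)}(1))^k=\deg E=e(m-1)$. The spaces $U_t$ span $V$, so $X_f$
is nondegenerate.

(4) The Hilbert scheme is covered by charts of monic polynomials
$F=\prod_{i=1}^m(t-t_i)$, one for each affine coordinate. On such a chart, trivialize
$E^{[m]}$ by the monomial basis of $(\CC[t]/F)^k$. Evaluation at the roots of $F$ has
determinant $\pm\prod_{i<j}(t_i-t_j)^k$, and its composite with $\epsilon$ has
determinant \eqref{eq:m}. Up to a nonzero constant, therefore,
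\[
 \det\epsilon=\prod_{i<j}(t_i-t_j)^{e-k}=\operatorname{disc}(F)^{(e-k)/2}.
\]

(5) Combine Lemma~\ref{lem:split} with (4).
\end{proof}

For $m=2$, the following reformulation describes all complete irreducible families
of pairwise skew lines in $\PP^3$. The passage to it from the classification follows
\cite[Theorem~4.5]{LLR}.

\begin{corollary}
Let $\dim V=2m$, and let $X\subset\Gr(2,V)$ be a projective variety of positive
dimension, any $m$ distinct lines of which span $\PP(V)$. Then $X\simeq\PP^1$, and
the union $Y$ of the lines is one of two nondegenerate surfaces:
\begin{enumerate}
\item the smooth scroll $\PP^1\times\PP^1$ of degree $2m-2$, embedded by
$\OO(m-1,1)$;
\item the tangent surface of a rational normal curve $C$ of degree $2m-1$. It has
degree $4m-4$, its normalization is $\PP^1\times\PP^1$ polarized by $\OO(2m-2,1)$,
and its singular and nonnormal loci both equal $C$.
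\end{enumerate}
Both cases occur.
\end{corollary}

\begin{proof}
Apply Theorems~A and~B(3). The split curve gives (1). For the Hermite curve, write
$V=\Sym^{2m-1}\CC^2$ and $C=\{[l^{2m-1}]\}$. The normalization is
$\nu([l],[w])=[l^{2m-2}w]$. It is injective, and its differential is injective
exactly where $[l]\ne[w]$, that is, off $\nu^{-1}(C)$. So $\nu$ is an isomorphism
over $Y\setminus C$ and is not one over any point of $C$.
\end{proof}

\end{document}
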